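\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\PSPACE}{\ensuremath{\mathsf{PSPACE}}}
\newcommand{\xor}{\oplus}
\newcommand{\neig}{\ominus}
\newcommand{\flip}{\otimes}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{On the Complexity of Phases in Realizable\\ and General Unique Sink Orientations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{phases} of a unique sink orientation (USO) of the $n$-cube are the minimal non-empty sets of parallel edges whose reversal gives another USO. Borzechowski and Weber proved that deciding whether two edges share a phase is \PSPACE-complete for acyclic USOs encoded by circuits, and they computed all phases with $O(3^n)$ vertex comparisons. We strengthen both results. The decision problem remains \PSPACE-complete for the USO of an explicitly given linear complementarity problem, even if its matrix is symmetric, positive definite and within $1/\mathrm{poly}(n)$ of the identity. The same holds for linear programs over a slightly perturbed unit cube. For K-matrices, in contrast, the problem is solvable in polynomial time. We also compute all phases of an arbitrary USO in randomized time $O(n^32^n)$, which is optimal up to a factor of $n^2$, and in deterministic time $O(2.74^n)$. Our methods recognize USOs in randomized time $O(2^n)$.
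\end{abstract}

\section{Introduction}

An orientation of the $n$-dimensional hypercube is a \emph{unique sink orientation} (USO) if each face has exactly one sink. Stickney and Watson~\cite{StW} found these orientations in their study of pivoting for the \emph{P-matrix linear complementarity problem} (P-LCP), and Szab\'o and Welzl~\cite{SzW} turned them into an abstract model of optimization.

Schurr~\cite{Schurr} determined which sets of parallel edges of a USO can be reversed without losing this property. The edges of each dimension fall into classes, called \emph{phases}, and the admissible sets are the unions of classes. Phase flips connect all USOs of a given dimension, and they define a Markov chain for sampling a random USO. Each step of this chain has to find the phases of one dimension.

Borzechowski and Weber~\cite{BW} studied the cost of finding phases. For a USO given as a table, they reduced the number of vertex comparisons from $O(4^n)$ to $O(3^n)$, building on the recognition algorithm of Bosshard and G\"artner~\cite{BG}. They noted the remaining gap to the trivial lower bound $\Omega(n2^n)$. Their main theorem concerns USOs given by a Boolean circuit: the problem 2IP of deciding whether two edges are in phase is \PSPACE-complete, even for acyclic USOs. In the same model, recognizing USOs is $\mathsf{coNP}$-complete and recognizing acyclic USOs is \PSPACE-complete~\cite{GT}. We know of no later improvement of the results of~\cite{BW} or of the $3^n$ bound for recognition.

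The USOs that arise in optimization are far more special than those described by circuits. A USO is \emph{realizable} if it comes from a P-LCP. Only $2^{O(n^3)}$ of the $2^{\Theta(2^n\log n)}$ USOs are realizable~\cite{FGKS,Mat}, and realizability can make sink-finding provably easier~\cite{GWW}. Hardness for circuits therefore leaves open whether phases are hard to find when the input is just a matrix and a vector. We show that they are, and we determine the running time needed for general USOs up to a polynomial factor.

\subsection{Results}

Section~\ref{sec:structure} develops the structural tools. We express the statement ``this edge set is a union of phases'' as a polynomial identity. We also describe the phases of USOs that come from \emph{K-matrices}, the P-matrices without positive off-diagonal entries.

\begin{theorem}\label{thm:K}
For the USO of a non-degenerate LCP with a K-matrix, 2IP can be decided with $O(n)$ vertex evaluations, and hence in polynomial time.
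\end{theorem}

Section~\ref{sec:algorithms} treats arbitrary USOs. Running times refer to a word RAM with words of $\Theta(n)$ bits, on which the input is a table of $2^n$ words.

\begin{theorem}\label{thm:rand}
Randomized algorithms with error probability at most $2^{-n}$ can decide in time $O(2^n)$ whether an orientation of the $n$-cube is a USO, and can compute all phases of a USO in time $O(n^32^n)$.
\end{theorem}

\begin{theorem}\label{thm:det}
Both tasks can be solved deterministically in time $O(n^2(1+\sqrt3)^n)\subseteq O(2.74^n)$.
\end{theorem}

The base $2$ in Theorem~\ref{thm:rand} cannot be lowered even for a single pair of edges (Proposition~\ref{prop:lower}). Our main result, proven in Section~\ref{sec:pspace}, shows that Theorem~\ref{thm:K} fails once the sign condition is dropped, unless $\mathsf{P}=\PSPACE$. Throughout, $\norm{\cdot}$ is the maximum norm of a vector and the maximum absolute row sum of a matrix.

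\begin{theorem}\label{thm:main}
Given a non-degenerate P-LCP $(M,q)$ and two edges $e,e'$ of its USO, it is \PSPACE-complete to decide whether $e$ and $e'$ are in phase. For every fixed $k\ge1$, this holds even under all of the following restrictions:
\begin{enumerate}
\item $M$ is symmetric and positive definite, and $\norm{M-\Id}\le n^{-k}$.
\item The entries of $M$ and $q$ have numerators and denominators bounded by a polynomial in $n$.
\item The USO is decomposable, and in particular acyclic.
\item The edges $e,e'$ are antipodal. Alternatively, they may be required to lie in a common $2$-face.
\end{enumerate}
\end{theorem}

A circuit for the USO can be built from $(M,q)$ in polynomial time, so Theorem~\ref{thm:main} implies the main theorem of~\cite{BW}. It also carries over to linear programs (Corollary~\ref{cor:LP}).

\section{Preliminaries}

\subsection{Hypercubes and Orientations}

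Our notation follows~\cite{BW}. The cube $Q_n$ has vertex set $\{0,1\}^n$, and we identify bit vectors with subsets of $[n]$. We write $\xor$ and $\wedge$ for the bitwise operations, $I_j$ for the $j$-th unit vector, and $v\neig j:=v\xor I_j$. The edges $\{v,v\neig j\}$ are the \emph{$j$-edges} and form the set $E_j$. A \emph{face} is given by a string $f\in\{0,1,*\}^n$, and it \emph{spans} the dimensions in $\dim(f):=\{j: f_j=*\}$. Fixing one coordinate $j\in\dim(f)$ to $0$ or $1$ gives the \emph{lower} or \emph{upper $j$-facet} of $f$.

An orientation is given by its \emph{outmap} $O$, where $O(v)_j=1$ if the $j$-edge leaves $v$. Computing $O(v)$ is a \emph{vertex evaluation}. It is often more convenient to use the \emph{direction map}
\[d(v):=v\xor O(v),\]
for which $d(v)_j=1$ exactly if the $j$-edge at $v$ points to the upper $j$-facet. Reversing the edges in a set $S$ gives the orientation $O\flip S$.

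\subsection{Unique Sink Orientations}

\begin{lemma}[Szab\'o and Welzl~\cite{SzW}]\label{lem:SW}
An orientation is a USO if and only if $(v\xor w)\wedge(O(v)\xor O(w))\neq0$ for all vertices $v\ne w$.
\end{lemma}

\begin{lemma}[Stickney and Watson~\cite{StW}]\label{lem:path}
In a USO, every vertex of a face has a directed path within that face to its sink.
\end{lemma}

An inclusion-minimal face on which an orientation is not a USO is called a \emph{pseudo USO}.

\begin{lemma}[Bosshard and G\"artner {\cite[Corollary 6]{BG}}]\label{lem:PUSO}
If a face $f$ is a pseudo USO, then the outmaps of any two antipodal vertices of $f$ agree on $\dim(f)$.
\end{lemma}

A dimension $j\in\dim(f)$ is \emph{combed} in $f$ if all $j$-edges of $f$ have the same direction. An orientation is \emph{decomposable} if every face other than a vertex has a combed dimension. Such an orientation is a USO by induction, since the sinks of a face are the sinks of the facet to which its combed edges point. It is also acyclic, since a directed cycle crosses each dimension of the smallest face containing it in both directions.

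\subsection{Realizable USOs}

A \emph{P-matrix} is a square matrix whose principal minors are all positive. Let $M$ be an $n\times n$ P-matrix and $q\in\mathbb{R}^n$. For each vertex $v$, the system $w-Mz=q$ has a unique solution with $z_j=0$ whenever $v_j=0$ and $w_j=0$ whenever $v_j=1$. The remaining variable of index $j$ is called \emph{basic}. The P-LCP $(M,q)$ is \emph{non-degenerate} if no basic variable vanishes at any vertex. Setting $O(v)_j=1$ exactly if the $j$-th basic variable is negative then defines a USO~\cite{StW}; see also~\cite{FFGL}.

Write $M=\Id-N$, $V=\operatorname{diag}(v)$ and $t(v):=w-z$. Then $z=-Vt(v)$, and therefore
\begin{equation}\label{eq:t}
t(v)=q+NVt(v),\qquad\qquad d(v)_j=1\iff t(v)_j<0 .
\end{equation}

\subsection{Phases}

\begin{definition}
Let $O$ be a USO and $i\in[n]$. Two vertices $v,w$ form an \emph{$i$-certificate} if $(v\xor w)\wedge(O(v)\xor O(w))=I_i$. The $i$-edges at $v$ and $w$ are then \emph{in direct phase}. The \emph{$i$-phases} are the classes of the transitive closure of this relation on $E_i$.
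\end{definition}

By Lemma~\ref{lem:SW}, distinct vertices $v,w$ form an $i$-certificate exactly if $O(v)_j=O(w)_j$ for all $j\in(v\xor w)\setminus\{i\}$. An equivalent condition is that $d(v)_j\neq d(w)_j$ for all these $j$.

\begin{lemma}[Schurr~\cite{Schurr}; see also~\cite{BW}]\label{lem:schurr}
For a USO $O$ and $S\subseteq E_i$, the orientation $O\flip S$ is a USO if and only if $S$ is a union of $i$-phases.
\end{lemma}

\section{Structural Properties}\label{sec:structure}

\subsection{Bad Faces}

Fix a USO $O$ and a set $S\subseteq E_i$. A face is \emph{bad for $S$} if $O\flip S$ is not a USO on it. Bad faces span $i$, and every face containing a bad face is bad. By Lemma~\ref{lem:schurr}, $S$ is a union of phases exactly if $Q_n$ is not bad. The next lemma is the observation behind the connectedness theorem of~\cite{BW}.

\begin{lemma}\label{lem:minimal}
Let $f$ be an inclusion-minimal bad face for $S$. Any two antipodal vertices of $f$ form an $i$-certificate of $O$, and exactly one of their two $i$-edges belongs to $S$.
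\end{lemma}
\begin{proof}
By Lemma~\ref{lem:PUSO}, their outmaps in $O\flip S$ agree on $\dim(f)$. By Lemma~\ref{lem:SW}, their outmaps in $O$ do not. Only $i$-edges were reversed, so the outmaps in $O$ differ on $\dim(f)$ in coordinate $i$ alone, and exactly one of the two $i$-edges was reversed.
\end{proof}

\subsection{Phases and Polynomials}

A vertex with $k$ incoming edges is a sink of $2^k$ faces. Kalai~\cite{Kalai} used this count to tell which \emph{acyclic} orientations have unique sinks. In the presence of cycles, faces without a sink can make up for faces with several. We prevent this by giving each face its own monomial. Identity testing has been applied to related covering problems for subcubes in~\cite{FHRSV}.

Let $p>2^n$ be a prime. Take variables $X_{j,0},X_{j,1},X_{j,*}$ for $j\in[n]$. For an orientation $O$, a vertex $v$ and $J\subseteq[n]$, define over $\F_p$
\[R_J(v):=\prod_{j\in J}\bigl(X_{j,v_j}+(1-O(v)_j)X_{j,*}\bigr).\]

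\begin{lemma}\label{lem:poly}
\begin{enumerate}
\item[(a)] An orientation $O$ is a USO if and only if
\[\sum_{v}R_{[n]}(v)=\prod_{j\in[n]}(X_{j,0}+X_{j,1}+X_{j,*}).\]
\item[(b)] Let $O$ be a USO and $S\subseteq E_i$. Let $f$ be a face spanning $i$, and $J:=\dim(f)\setminus\{i\}$. Then $f$ is bad for $S$ if and only if the following polynomial is non-zero, where tails and heads refer to $O$:
\[D_f(S):=\sum_{e\in S,\ e\subseteq f}\bigl(R_J(\operatorname{tail}e)-R_J(\operatorname{head}e)\bigr).\]
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The monomials on both sides have the form $\prod_j X_{j,g_j}$ for faces $g$. This monomial has coefficient $1$ in $R_{[n]}(v)$ if $v$ is a sink of $g$, and coefficient $0$ otherwise. Its coefficient is thus the number of sinks of $g$ on the left, and $1$ on the right. Since $p>2^n$, these agree modulo $p$ only if they are equal.

(b) The monomials $\prod_{j\in J}X_{j,g_j}$ correspond to the faces $g\subseteq f$ that span $i$. For $u\in f$, the monomial of $g$ occurs in $R_J(u)$ exactly if $u\in g$ and no edge of a dimension in $\dim(g)\setminus\{i\}$ leaves $u$. If the tail of $e\in S$ has this property, reversing $e$ makes it a sink of $g$. If the head has it, reversing $e$ makes it cease to be a sink. The coefficient of $g$ in $D_f(S)$ is therefore the number of sinks of $g$ in $O\flip S$, minus $1$. Faces that do not span $i$ are unaffected by the reversal, and the claim follows as in (a).
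\end{proof}

\subsection{Phases and K-Matrices}

Call a USO \emph{monotone} if $d(u)\le d(w)$ holds coordinatewise for every directed edge $u\to w$. Properties of this kind underlie the short paths in K-matrix USOs found by Foniok, Fukuda, G\"artner and L\"uthi~\cite{FFGL}. We include a proof of the version we need.

\begin{lemma}\label{lem:monotone}
The USO of a non-degenerate LCP with a K-matrix is monotone.
\end{lemma}
\begin{proof}
Scaling the rows of $(M,q)$ by positive numbers does not change the USO, so assume that $M$ has unit diagonal. Then $N\ge0$, and $N$ has spectral radius less than $1$ by a standard characterization of K-matrices~\cite{CPS}. Let $v_j=0$, $v':=v\neig j$ and $V':=\operatorname{diag}(v')$. By~\eqref{eq:t},
\[t(v')-t(v)=t(v)_j\cdot(\Id-NV')^{-1}NI_j ,\]
and $(\Id-NV')^{-1}=\sum_{r\ge0}(NV')^r$ is non-negative. If $t(v)_j<0$, the edge is $v\to v'$ and $t(v')\le t(v)$. If $t(v)_j>0$, the edge is $v'\to v$ and $t(v)\le t(v')$. Thus $t$ never increases along an edge, and $d$ never decreases.
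\end{proof}

For an $i$-edge $e=\{u,w\}$ let $\Delta(e):=\{j\ne i: d(u)_j\neq d(w)_j\}$. If $j\in\Delta(e)$, then $u$ and $w\neig j$ form an $i$-certificate. So $e$ is in direct phase with its translate $e\neig j$, and also $j\in\Delta(e\neig j)$. If in addition $e$ lies in the lower $j$-facet, we call the step from $e$ to $e\neig j$ a \emph{raise}. At most $n-1$ raises can be performed in a row.

\begin{proposition}\label{prop:normal}
In a monotone USO, all maximal sequences of raises that start at an $i$-edge $e$ end at the same edge $\rho(e)$. Two $i$-edges $e,e'$ are in phase if and only if $\rho(e)=\rho(e')$.
\end{proposition}
\begin{proof}
Suppose that $e$, directed $u\to w$, can be raised in dimension $j$. Monotonicity gives $d(u)_j=0$ and $d(w)_j=1$. Hence $u\neig j\to u\to w\to w\neig j$ is a directed path, and
\[d(u\neig j)\le d(u)\le d(w)\le d(w\neig j).\]
It follows that $\Delta(e)\subseteq\Delta(e\neig j)$. So if $e$ can be raised in two dimensions $j\neq l$, both results can be raised to $e\neig j\neig l$. Induction on the number of zero coordinates of $e$ now shows that $\rho(e)$ is well defined. Moreover, $\rho(e)=\rho(e\neig j)$ for all $j\in\Delta(e)$, since one of these two edges is a raise of the other.

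Every edge $e$ is in phase with $\rho(e)$. It remains to show that each fibre $S$ of $\rho$ is a union of phases. If it is not, let $f$ be a minimal bad face for $S$, let $J:=\dim(f)\setminus\{i\}$, and write $\bar u$ for the antipode of $u$ in $f$. By Lemma~\ref{lem:minimal},
\begin{equation}\label{eq:anti}
O(\bar u)_j=O(u)_j\quad\text{and}\quad d(\bar u)_j\neq d(u)_j\qquad\text{for all }u\in f,\ j\in J.
\end{equation}
Let $v$ be the sink of $f$ in $O$. Lemma~\ref{lem:path} and monotonicity give $d(\bar v)\le d(v)$, so $d(\bar v)$ vanishes on $J$ by~\eqref{eq:anti}. Also by~\eqref{eq:anti}, $\bar v$ is the sink of the $i$-facet $f'$ of $f$ that contains it. Using Lemma~\ref{lem:path} and monotonicity again, $d(u)$ vanishes on $J$ for all $u\in f'$. By~\eqref{eq:anti}, $d$ equals $1$ on $J$ throughout the opposite $i$-facet.

Thus $J\subseteq\Delta(e)$ for every $i$-edge $e$ of $f$, and $\rho$ is constant on these edges. This contradicts Lemma~\ref{lem:minimal}, by which some of them are in $S$ and some are not.
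\end{proof}

Computing $\rho(e)$ takes at most $2n$ vertex evaluations, each of which solves one linear system. Theorem~\ref{thm:K} follows.

\section{Faster Algorithms to Compute Phases}\label{sec:algorithms}

\subsection{A Randomized Algorithm}

The algorithms of~\cite{BG,BW} inspect one pair of vertices in each of the $3^n$ faces. Lemma~\ref{lem:poly} lets us test all faces at once, at a cost proportional to $|S|$. We use these tests to find an edge of the direct-phase graph that leaves $S$. Growing components from linear sketches in this way is an idea of Ahn, Guha and McGregor~\cite{AGM}. Here the graph is implicit, and Lemma~\ref{lem:minimal} supplies the other end of the edge.

\begin{proof}[Proof of Theorem~\ref{thm:rand}]
Find a prime $p$ with $2^{4n}\le p\le2^{4n+1}$ by testing random numbers. This takes time polynomial in $n$ and fails with probability at most $2^{-n-1}$. Assign independent uniform values in $\F_p$ to the $3n$ variables. A fixed non-zero polynomial of degree at most $n$ evaluates to zero with probability at most $n/p$~\cite{Schwartz}.

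Split $[n]$ into four intervals of length at most $\lceil n/4\rceil$. For each interval, tabulate its contribution to $R_J(v)$ for all possible restrictions of $J$, $v$ and $O(v)$ to it. This takes time $O(n8^{n/4})\subseteq O(2^n)$. Afterwards any $R_J(v)$ can be evaluated in constant time. Lemma~\ref{lem:poly}(a) now gives the recognition algorithm, and Lemma~\ref{lem:poly}(b) tests in time $O(|S|)$ whether a face is bad for $S$. For the moment, assume that all tests are answered correctly.

\paragraph{Finding a minimal bad face.}
Suppose that $Q_n$ is bad for $S\subseteq E_i$. Start with $f=Q_n$ and consider each dimension $j\neq i$ once. If one of the two $j$-facets of $f$ is bad, replace $f$ by it.

The final face $f$ is bad, and its $i$-facets are not. For $j\in\dim(f)\setminus\{i\}$, its $j$-facets are contained in faces that were found not to be bad when $j$ was considered. So $f$ is a minimal bad face. It was found with at most $2(n-1)$ tests.

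\paragraph{Merging classes.}
For each $i$, we maintain a partition of $E_i$ into classes, each contained in a phase. A class is either \emph{active} or \emph{finished}, and finished classes are phases. Initially all classes are active singletons. While there is an active class, let $S$ be a smallest one and do the following.
\begin{itemize}
\item If $Q_n$ is not bad for $S$, then $S$ is a union of phases, hence a phase. Mark it as finished.
\item Otherwise find a minimal bad face $f$, an edge $e\in S$ in $f$, and the edge $e'$ antipodal to $e$ in $f$. By Lemma~\ref{lem:minimal}, $e'$ is outside $S$ and in direct phase with $e$. Merge $S$ with the class $S'$ of $e'$.
\end{itemize}
In the second case $S'$ is not a whole phase. It is therefore active, and $|S'|\ge|S|$.

\paragraph{Running time and error probability.}
Store the classes as lists, label each edge by its class, and keep the active classes in a heap. An iteration then takes time $O(n|S|)$, including the relabelling of $S$. Whenever an edge lies in the selected class, its class is finished or at least doubles in size. This happens at most $n$ times per edge, so one dimension takes time $O(n^22^n)$, and all dimensions take time $O(n^32^n)$.

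Each iteration lowers the number of active classes by one. The run with correct answers thus makes at most $n\cdot2^{n-1}\cdot 2n=n^22^n$ tests, and the tested polynomials do not depend on the random values. With probability at least $1-n^32^n/p\ge1-2^{-n-1}$, none of the non-zero ones evaluates to zero, and the actual run coincides with the correct one. We abort any run that exceeds the time bound or cannot carry out a step.
\end{proof}

\subsection{A Deterministic Algorithm}

Without randomness we still examine the minimum and maximum vertex of every face, but we do so in batches. The alternation in the next proof is the rebalancing technique of Jukna and Sergeev~\cite{JS}.

Let $L,U:\{0,1\}^m\to\{0,1\}^m$ be given as tables. A pair $(a,b)$ \emph{matches} if $a\le b$ coordinatewise and $L(a)_j=U(b)_j$ for all $j\in a\xor b$. A \emph{bucket} consists of a left and a right set of vectors.

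\begin{lemma}\label{lem:buckets}
In time $O(m(1+\sqrt3)^m)$ one can list buckets of total size $O((1+\sqrt3)^m)$ such that $(a,b)$ matches if and only if some bucket has $a$ on the left and $b$ on the right.
\end{lemma}
\begin{proof}
Let $T\subseteq[m]$. Let $T_0$ consist of its first, third, fifth, \dots\ element, and let $T_1:=T\setminus T_0$. For $j\notin T$, let $\gamma_j:=1$ if $|T\cap[j]|$ is even and $\gamma_j:=0$ otherwise. A vector that equals $\gamma$ outside $T$ is \emph{$T$-left} if it is $0$ on $T_0$, and \emph{$T$-right} if it is $1$ on $T_1$.

If $a$ is $T$-left and $b$ is $T$-right, then $a\le b$. Conversely, given $a\le b$, we construct such a set $T$ by scanning $j=1,\dots,m$. If $T$ currently has even size, add $j$ unless $a_j=b_j=1$. If it has odd size, add $j$ unless $a_j=b_j=0$.

We use one bucket for each $T$ and each $r\in\{0,1\}^T$. Its left set contains the $T$-left vectors $a$ with $r_j=L(a)_j$ for all $j\in T$ with $a_j=0$. Its right set contains the $T$-right vectors $b$ with $r_j=U(b)_j$ for all $j\in T$ with $b_j=1$. For a $T$-left $a$ and a $T$-right $b$, both conditions constrain $r_j$ exactly when $j\in a\xor b$. So they are satisfied by a common $r$ if and only if $(a,b)$ matches.

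Fix $T$ and count the left entries $(a,r)$. There is one choice of $(a_j,r_j)$ for $j\in T_0$. For $j\in T_1$ there are three, namely one with $a_j=0$ and two with $a_j=1$. Hence there are $3^{|T_1|}$ left entries, and likewise $3^{|T_0|}$ right entries. The total is at most
\[\sum_{T\subseteq[m]}2\cdot3^{(|T|+1)/2}=2\sqrt3\,(1+\sqrt3)^m .\]
We generate all entries and radix sort them by $(T,r)$, in time $O(m)$ per entry.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:det}]
For recognition take $L=U=O$. By Lemmas~\ref{lem:SW} and~\ref{lem:PUSO}, $O$ is a USO exactly if no two distinct vertices match. This can be read off the buckets in linear time.

For the $i$-phases, index $E_i$ by $\{0,1\}^{n-1}$. Let $L$ and $U$ be the outmaps of the lower and upper endpoints, without coordinate $i$. Matching pairs are in direct phase, so a bucket with two non-empty sides lies within one phase. Join the members of each such bucket by a star, and compute the connected components.

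Each component $S$ is contained in a phase. If it were not a whole phase, there would be a minimal bad face for $S$. By Lemma~\ref{lem:minimal}, the $i$-edges at its minimum and maximum vertex would match, with exactly one of them in $S$. This is impossible, as matching edges lie in one component. Repeating this for all $i$ gives the stated time.
\end{proof}

\subsection{A Lower Bound}

\begin{proposition}\label{prop:lower}
Every bounded-error randomized algorithm for 2IP needs $\Omega(2^n)$ vertex evaluations, even on decomposable USOs. An algorithm for USOs given by circuits of size $s$ that runs in time $(2-\varepsilon)^n\mathrm{poly}(s)$, for some $\varepsilon>0$, would solve CNF-SAT within the same bound and so refute the Strong Exponential Time Hypothesis.
\end{proposition}
\begin{proof}
Let $\varphi:\{0,1\}^{n-2}\to\{0,1\}$, and write vertices as $(h,x,y)$ with bits $h,y$. Define $d(h,x,y):=(0,\,(1-h)\one,\,h\varphi(x))$. A face that spans $h$ is combed in $h$, and any other face is combed in each $x$-dimension that it spans. So this orientation is decomposable.

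The vertices $(0,x,y)$ and $(1,x',y')$ form an $h$-certificate exactly if $y=y'$ or $\varphi(x')=1$. Hence the $h$-edges at $(0,0,0)$ and $(0,0,1)$ are in phase exactly if $\varphi$ is satisfiable. A vertex evaluation needs only one value of $\varphi$, and the OR of $2^{n-2}$ bits requires $\Omega(2^n)$ randomized queries. For the second claim, let $\varphi$ be a CNF formula.
\end{proof}

\section{\PSPACE-Completeness}\label{sec:pspace}

We reduce from independent set reconfiguration under token addition and removal.

\begin{fact}[Ito et al.~\cite{Ito}]\label{fact:TAR}
The following problem is \PSPACE-complete. We are given a graph $G$, an integer $\kappa\ge0$ and independent sets $Y,Y'$ of size at least $\kappa$. Can $Y$ be turned into $Y'$ by adding or removing one vertex at a time, such that all intermediate sets are independent and of size at least $\kappa$?
\end{fact}

The reduction passes through an intermediate problem that is closer to linear algebra.

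\begin{definition}
A \emph{threshold network} consists of a symmetric matrix $W\in\mathbb{Z}^{m\times m}$ with zero diagonal and a vector $\theta\in\mathbb{Z}^m$. Its \emph{states} are the vectors $x\in\{0,1\}^m$. Bit $j$ \emph{can be toggled} in state $x$ if $(Wx)_j\ge\theta_j$.
\end{definition}

Since $W_{jj}=0$, every toggle can be undone, and reachability is an equivalence relation on the states.

\begin{lemma}\label{lem:network}
From an instance of the problem in Fact~\ref{fact:TAR} one can compute in polynomial time a threshold network with entries polynomial in $m$, a bit $\alpha$, and a state $x^*$ with $x^*_\alpha=0$, with the following property. For a yes-instance, all states with $x_\alpha=1$ are reachable from $x^*$. For a no-instance, none of them is.
\end{lemma}
\begin{proof}
Let $G$ have $g$ vertices. We use one bit for each vertex and two more bits $\alpha,\beta$, and write states as $(y,x_\alpha,x_\beta)$ with $y\subseteq V(G)$. For distinct vertices $u,u'$ set
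\[W_{uu'}=\begin{cases}-g&uu'\in E(G),\\1&\text{otherwise,}\end{cases}\qquad
W_{u\alpha}=\begin{cases}1&u\in Y',\\0&\text{otherwise,}\end{cases}\qquad
W_{u\beta}=g^2,\qquad W_{\alpha\beta}=g^3+1,\]
and let $\theta_u=\kappa$, $\theta_\alpha=|Y'|$ and $\theta_\beta=g^3+1$. Then the following hold.
\begin{itemize}
\item If $x_\alpha=x_\beta=0$, then $u$ can be toggled exactly if it has no neighbor in $y$ and $|y\setminus\{u\}|\ge\kappa$. For an independent set $y$ of size at least $\kappa$, these are the legal reconfiguration steps.
\item If $x_\beta=0$, then $\alpha$ can be toggled exactly if $Y'\subseteq y$.
\item The bit $\beta$ can be toggled exactly if $x_\alpha=1$, since $g^2|y|\le g^3$.
\item If $x_\beta=1$, then every vertex can be toggled, since $g^2-g(g-1)=g\ge\kappa$.
\end{itemize}
Let $x^*:=(Y,0,0)$. Until $\alpha$ is first toggled, $x_\beta$ stays $0$ and the network follows the reconfiguration rules. So $\alpha$ can be set exactly if some superset of $Y'$ is reachable from $Y$. This is equivalent to $Y'$ being reachable, since the extra vertices can be removed one by one. Once $\alpha$ is set, we can set $\beta$, change $y$ arbitrarily, and give $\beta$ either value.
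\end{proof}

We now realize a threshold network by an LCP. The difficulty is that the bits of the network depend on each other cyclically, whereas in a matrix close to the identity each coordinate has very little influence on the others. We therefore give each bit $j$ a \emph{clock} coordinate. Normally the entry of $t(v)$ for bit $j$ is about $1$ or larger, and it ignores the other bits. When only the clock of $j$ is on, the leading term of this entry cancels, and the weak influence of the other bits decides its sign.

\begin{lemma}\label{lem:realize}
Fix $k\ge1$, and let $(W,\theta)$ be a threshold network with entries polynomial in $m$. In polynomial time one can compute a non-degenerate P-LCP of dimension $n=2m+1$ that satisfies items 1 and 2 of Theorem~\ref{thm:main} and has the following direction map. At the vertex $v=(h,c,x)\in\{0,1\}\times\{0,1\}^m\times\{0,1\}^m$,
\begin{equation}\label{eq:dir}
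d(v)_h=0,\qquad d(v)_{c_j}=1-h,\qquad d(v)_{x_j}=1\iff h=1,\ c=I_j\text{ and }(Wx)_j\ge\theta_j .
\end{equation}
\end{lemma}
\begin{proof}
Let $A$ be the $m\times m$ matrix with $-1$ on the diagonal and $+1$ elsewhere. In blocks corresponding to $(h,c,x)$, define
\[Z:=\begin{pmatrix}0&\one^{\mathsf T}&0\\ \one&0&A\\0&A&-W\end{pmatrix},\qquad
M:=\Id-\frac{Z}{\lambda},\qquad
q:=\begin{pmatrix}\lambda^2+\lambda\\-\one\\ \one+(2\theta-\one)/\lambda\end{pmatrix},\]
where $\mu:=\max\{\norm{Z},\norm{2\theta-\one}\}\ge m$ and $\lambda:=7\mu^3n^k$. The matrix $M$ is symmetric, has unit diagonal, and satisfies $\norm{M-\Id}\le\mu/\lambda\le n^{-k}/7$. It is thus positive definite, and in particular a P-matrix. Items 1 and 2 hold.

\paragraph{An approximate solution.}
Fix $v=(h,c,x)$ and let $t=t(v)$, so that $t=q+ZVt/\lambda$ by~\eqref{eq:t}. Write $\circ$ for the entrywise product. We compare $t$ with the integer vector
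\[s:=\begin{pmatrix}\lambda^2+\lambda+h|c|\\ (h\lambda+h-1)\one\\ \tau\end{pmatrix},\qquad\text{where }\tau:=\one+hAc .\]
Here $\tau_j=1-hc_j+h\sum_{l\ne j}c_l$ lies between $0$ and $m$, and $\tau_j=0$ exactly if $h=1$ and $c=I_j$. Substituting $s$ into the system leaves the residual
\[r:=q+\frac{ZVs}{\lambda}-s=\frac1\lambda\begin{pmatrix}-(1-h)|c|\\ h|c|\one+A(x\circ\tau)\\ 2\theta-\one-(1-h)Ac-W(x\circ\tau)\end{pmatrix}.\]
The three blocks of $\lambda r$ have norm at most $m$, $m+m^2$ and $\mu+m+\mu m$, so $\norm{r}\le3\mu^2/\lambda$. Now $t-s=r+ZV(t-s)/\lambda$ and $\norm{ZV}/\lambda\le\mu/\lambda\le1/2$. Therefore
\begin{equation}\label{eq:err}
\norm{t-s}\le\frac{6\mu^2}{\lambda}<1\qquad\text{and}\qquad\norm{t-s-r}\le\frac{6\mu^3}{\lambda^2}<\frac1\lambda .
\end{equation}

\paragraph{The signs.}
By the first bound in~\eqref{eq:err}, $t$ has the same sign as $s$ wherever $s$ is non-zero. The $h$-entry of $s$ is positive. Its $c$-entries are $-1$ for $h=0$ and $\lambda$ for $h=1$. Its $x_j$-entry is positive unless $h=1$ and $c=I_j$.

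In that remaining case, $\tau_j=0$ and $\tau_l=2$ for all $l\ne j$. As $W_{jj}=0$, we get
\[\lambda r_{x_j}=2\theta_j-1-2(Wx)_j .\]
This is an odd integer, so $|r_{x_j}|\ge1/\lambda$. By the second bound in~\eqref{eq:err}, $t_{x_j}$ is non-zero and has the sign of $r_{x_j}$. It is thus negative exactly if $(Wx)_j\ge\theta_j$. Hence the LCP is non-degenerate, and~\eqref{eq:dir} follows from~\eqref{eq:t}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The outmap of $(M,q)$ is computable in polynomial time. As in~\cite{BW}, guessing a chain of direct phases one edge at a time shows membership in $\mathsf{NPSPACE}=\PSPACE$. For hardness, apply Lemma~\ref{lem:realize} to the network of Lemma~\ref{lem:network}.

\paragraph{Decomposability.}
Consider a face of dimension at least $2$. If it spans $h$, it is combed in $h$. If it spans some $c_j$ but not $h$, it is combed in $c_j$. Otherwise $h$ and $c$ are constant on it, and by~\eqref{eq:dir} at most one of its dimensions has an upward edge. Any other dimension of the face is combed.

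\paragraph{The phases.}
Denote the $h$-edges by $[c,x]$. The vertices $(0,c,x)$ and $(1,c',x')$ form an $h$-certificate exactly if their directions differ in every dimension in which $(c,x)$ and $(c',x')$ differ. In the $c$-dimensions the directions always differ. In the $x$-dimensions all edges at $(0,c,x)$ point down. By~\eqref{eq:dir}, we thus have a certificate exactly if
\[x=x',\qquad\text{or}\qquad x\xor x'=I_j,\quad c'=I_j\quad\text{and}\quad(Wx')_j\ge\theta_j\quad\text{for some }j .\]
Along a chain of direct phases, the clock vector can therefore be changed freely, and the state changes precisely by legal toggles. So $[c,x]$ and $[c',x']$ are in phase if and only if $x'$ is reachable from $x$ in the network.

\paragraph{The two edges.}
Let $e:=[0,x^*]$. Let $e'$ be the antipodal $h$-edge or, for the second version of item 4, the edge $[0,x^*\neig\alpha]$. In both cases the state of $e'$ has $x_\alpha=1$. By Lemma~\ref{lem:network}, $e$ and $e'$ are in phase exactly if the reconfiguration instance is a yes-instance.
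\end{proof}

\subsection{Implications}

LCPs with matrices close to the identity can be rewritten as linear programs, a classical phenomenon going back to Mangasarian~\cite{Man}. For our instances the rewriting preserves the whole orientation.

\begin{corollary}\label{cor:LP}
2IP is \PSPACE-complete for the orientation by decreasing objective value of the linear program
\[\min q^{\mathsf T}y\quad\text{subject to}\quad y\ge0,\ \ My\le\one ,\]
where $M$ and $q$ are as in Theorem~\ref{thm:main} and $n\ge3$. The feasible region is combinatorially an $n$-cube.
\end{corollary}
\begin{proof}
For $v\in\{0,1\}^n$, let $y(v)$ be the unique vector with $y_j=0$ whenever $v_j=0$ and $(My)_j=1$ whenever $v_j=1$. Since $\norm{M-\Id}\le1/3$, every feasible $y$ and every $y=y(v)$ satisfies $\norm{y}\le1+\norm{y}/3$. Hence $\norm{y}\le3/2$ and $\norm{My-y}\le1/2$. It follows that no feasible point has both $y_j=0$ and $(My)_j=1$, and that $y(v)$ satisfies its other $n$ constraints strictly. The feasible region is thus a combinatorial cube with vertices $y(v)$.

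Let $(w,z)$ be the solution of $w-Mz=q$ at $v$, and put $y:=y(v)$ and $y':=y(v\neig j)$. By the symmetry of $M$,
\[q^{\mathsf T}(y'-y)=w^{\mathsf T}(y'-y)-z^{\mathsf T}M(y'-y)=w_jy'_j+z_j\bigl(1-(My')_j\bigr),\]
because the terms of all other indices vanish. The right-hand side is a positive multiple of the $j$-th basic variable. So the linear program and the LCP induce the same orientation, and Theorem~\ref{thm:main} applies.
\end{proof}

\section{Conclusion}

Realizability does not make phases easy to find. The problem 2IP is \PSPACE-complete already for small perturbations of the identity matrix, although it is polynomial for K-matrices. For general USOs given as tables, on the other hand, all phases can be found in time nearly linear in the size of the table.

Two gaps remain on the algorithmic side. Our nearly linear algorithm is randomized, and we were not able to decide whether time $2^n\mathrm{poly}(n)$ can be achieved deterministically; Theorem~\ref{thm:det} is the best bound we have. The randomized algorithm is also a factor of $n^2$ away from the $\Omega(n2^n)$ steps needed to label all edges. Finally, Theorem~\ref{thm:rand} makes each step of Schurr's Markov chain cheap, but the number of steps needed for mixing is still unknown.

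\end{document}
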